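\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capac}{cap}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{outline}{Outline}

\begin{document}

\title[Discrete isocapacitary and Faber--Krahn inequalities]{The second term in the discrete isocapacitary and Faber--Krahn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least capacity and the least Dirichlet eigenvalue of a set of $N$ points in $\Z^d$ agree to leading order with those of a Euclidean ball of volume $N$. We determine the next term in both problems. It amounts to changing the radius of the ball by a positive constant, the same in both problems, which is an explicit integral of the symbol of the discrete Laplacian. Lattice balls with arbitrary centers are optimal to this order. The results hold for every symmetric, irreducible random walk of finite range on a lattice, with no regularity assumption on the competing sets.
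\end{abstract}

\maketitle

\section{Introduction}
Among subsets of $\R^d$ of a given volume, the ball has the least Newtonian capacity and the least principal Dirichlet eigenvalue. These are the inequalities of Poincar\'e--Faber--Szeg\H{o} and Faber--Krahn \cite{PS}. The same questions can be asked on a lattice: which set of $N$ points is a distant random walk least likely to hit, and which confines the walk the longest? The discrete eigenvalue problem has been studied by rearrangement on regular trees \cite{Pr}, but on $\Z^d$ neither problem has a known exact solution.

We work in the following setting. Let $\Lambda\subset\R^d$, $d\geq2$, be a lattice of covolume one. Let $c:\Lambda\to[0,\infty)$ be an even, finitely supported function whose support generates $\Lambda$, normalized by
\begin{equation}\label{eqn_norm}
\frac12\sum_{z\in\Lambda}c(z)\,(k\cdot z)^2=|k|^2\qquad(k\in\R^d).
\end{equation}
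Every symmetric, irreducible walk of finite range takes this form after a linear change of coordinates and a change of speed. The main example is $\Lambda=\Z^d$, with $c=1$ on the $2d$ unit vectors and $c=0$ elsewhere. The energy and the symbol are
$$D(u)=\frac12\sum_{x,z\in\Lambda}c(z)\big(u(x+z)-u(x)\big)^2,\qquad \psi(k)=\sum_{z\in\Lambda}c(z)\big(1-\cos (k\cdot z)\big).$$
For a finite, nonempty set $A\subset\Lambda$, put
\begin{align*}
\capac(A)&=\inf\{D(u): u=1\text{ on }A,\ u\to0\text{ at infinity}\}\qquad (d\geq 3),\\
\lambda(A)&=\inf\Big\{D(u): u=0\text{ off }A,\ \sum u^2=1\Big\}.
\end{align*}
It is convenient to convert these quantities to lengths. Let $\omega$ and $\lambda_B$ be the volume and the principal Dirichlet eigenvalue of the unit ball in $\R^d$.

\begin{definition}
The \emph{volume radius}, \emph{capacity radius}, and \emph{eigenvalue radius} of $A$ are
$$r_V(A)=\left(\frac{\#A}{\omega}\right)^{\frac1d},\qquad r_C(A)=\left(\frac{\capac(A)}{(d-2)d\omega}\right)^{\frac1{d-2}},\qquad r_\lambda(A)=\sqrt{\frac{\lambda_B}{\lambda(A)}}.$$
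We call $r_V-r_C$ and $r_\lambda-r_V$ the \emph{deficits} of $A$.
\end{definition}

In the continuum, both deficits are nonpositive and vanish for balls. On an asymptotically flat 3-manifold, the best limiting value of the first one is Jauregui's isocapacitary mass \cite{J}, and we adopt the word ``mass'' for the corresponding constant here.

On $\Z^2$, Shlapentokh-Rothman showed that large minimizers of the eigenvalue approach a disk \cite{SR}. Quantitative versions on $\Z^d$ are due to Cicalese, Kreutz, Leonardi, and Morselli for the eigenvalue \cite{CKLM}, and to Cicalese, Kreutz, and Mansoor for the capacity \cite{CKM}. Discrete Faber--Krahn estimates are also a basic tool for random walks among obstacles \cite{Bo,DFSX}. Direct comparison with the continuum, on which such results rest, loses a boundary layer of bounded width, so it locates the optimal radii only up to a bounded error. To our knowledge, neither the existence nor the value of a limit for the optimal deficits was known, even on $\Z^2$ or $\Z^3$. We settle both questions.

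\begin{definition}
The \emph{mass} of $(\Lambda,c)$ is
\begin{equation}\label{eqn_mass}
m=\frac{1}{\pi d\omega}\int_{\R^d}\log\left(\frac{|k|^2}{\psi(k)}\right)\frac{dk}{|k|^{d+1}}.
\end{equation}
\end{definition}

For $\Z^d$ we have $\psi(k)=4\sum_i\sin^2(k_i/2)$. We will see in Lemma \ref{lemma_WH} that $0<m<\infty$. Our first result concerns capacity.

\begin{thm}\label{thm_cap}
If $d\geq3$, then
$$\lim_{N\to\infty}\ \sup_{\#A=N}\big[r_V(A)-r_C(A)\big]=m.$$
\end{thm}

The same constant governs the eigenvalue problem.

\begin{thm}\label{thm_eig}
If $d\geq2$, then
$$\lim_{N\to\infty}\ \sup_{\#A=N}\big[r_\lambda(A)-r_V(A)\big]=m.$$
\end{thm}

Moreover, no microscopic rearrangement of the boundary improves on a ball at this order. Let $B_R(y)$ denote the closed Euclidean ball of radius $R$ about $y$.

\begin{thm}\label{thm_balls}
As $R\to\infty$, uniformly in $y\in\R^d$,
$$r_\lambda\big(\Lambda\cap B_R(y)\big)=R+m+o(1)$$
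and, if $d\geq 3$,
$$r_C\big(\Lambda\cap B_R(y)\big)=R-m+o(1).$$
\end{thm}

In terms of the original quantities, Theorems \ref{thm_cap} and \ref{thm_eig} read as follows.

\begin{cor}
Let $R=(N/\omega)^{1/d}$. As $N\to\infty$,
\begin{align*}
\inf_{\#A=N}\capac(A)&=(d-2)d\omega\left(R^{d-2}-(d-2)mR^{d-3}+o(R^{d-3})\right)&&(d\geq3),\\
\inf_{\#A=N}\lambda(A)&=\lambda_B\left(R^{-2}-2mR^{-3}+o(R^{-3})\right)&&(d\geq2).
\end{align*}
\end{cor}

The main difficulty is to bound the deficits of arbitrary sets, whose boundaries may be irregular at every scale. We split the potential (or eigenfunction) according to its values. The part with large values is transferred to the continuum with negligible loss, and the classical inequality is applied to it. For the part with small values, a counting argument produces a one-dimensional problem in each normal direction, which is solved by a Wiener--Hopf factorization.

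Several ingredients have close precedents. The constant attached to a single direction, \eqref{eqn_kappa} below, is the one in Siegmund's corrected diffusion approximation \cite{Si}. Kennedy studied boundary corrections of the same order for exit distributions from a fixed smooth domain \cite{Ke}. Feldman and Smart analyzed half-space solutions of the lattice one-phase problem in order to describe its pinned solutions \cite{FS}. Our boundary layer estimate uses the device of Modica and Mortola \cite{MM}, and its reduction to monotone one-dimensional profiles parallels the work of Alberti and Bellettini on nonlocal phase transitions \cite{AB}.

\begin{outline}
Section \ref{sec_background} collects the published results we need, proves an interpolation lemma, and solves the one-dimensional problem. Section \ref{sec_lb} bounds the deficits of balls from below, on average over the center. Section \ref{sec_layer} contains the boundary layer estimate. In section \ref{sec_ub} we bound the deficits of arbitrary sets from above and prove the three theorems. Section \ref{sec_conj} states two conjectures, and an appendix derives the facts about ladder heights that we use.
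\end{outline}

\section{Background, lemmas, and the one-dimensional case}
\label{sec_background}
Let $\Sp$ be the unit sphere, with surface measure $\sigma$, and let $|K|$ denote Lebesgue measure. We write $a\wedge b=\min(a,b)$. Constants $C$ depend only on $(\Lambda,c)$ unless stated otherwise. Fix a half-open fundamental parallelepiped $Q$ for $\Lambda$, centered at the origin, and let $[x]\in\Lambda$ be determined by $x\in[x]+Q$. For $R>0$ we abbreviate
$$P=d\omega R^{d-1}.$$

We use the classical inequalities in the following form. Part (c) is a consequence of the quantitative estimates of Fusco, Maggi, and Pratelli \cite{FMP}.

\begin{thm}\label{thm_classical}
Let $K\subset\R^d$ be a bounded open set with $|K|=\omega r^d$, and let $\varphi\not\equiv0$ be a Lipschitz function on $\R^d$.
\begin{enumerate}[(a)]
\item If $d\geq3$, $\varphi=1$ on $K$, and $\varphi\to0$ at infinity, then $\int|\nabla\varphi|^2\geq(d-2)d\omega\, r^{d-2}$.
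\item If $\varphi=0$ off $K$, then $\int|\nabla\varphi|^2\geq\lambda_Br^{-2}\int\varphi^2$.
\item If the ratio of the two sides in (a), or in (b), tends to $1$ along a sequence $(K_j,\varphi_j)$, then there are balls $B_j$ with $|K_j\triangle B_j|=o(|K_j|)$.
\end{enumerate}
\end{thm}

We also use the classical lattice point estimate (see \cite{Hl}), in the weak form
\begin{equation}\label{eqn_count}
\#\big(\Lambda\cap B_R(y)\big)=\omega R^d+o(R^{d-1}),\qquad\text{uniformly in }y.
\end{equation}

Let $\Lap u(x)=\sum_zc(z)(u(x)-u(x+z))$. The bilinear form associated to $D$ satisfies $D(w,u)=\sum w\,\Lap u$ for finitely supported $w$. If $d\geq3$, the probability $h(x)$ that the walk from $x$ hits $A$ equals $1$ on $A$, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eqn_potential}
\Lap h=0\text{ off }A,\qquad D(h)=\sum_A\Lap h=\capac(A);
\end{equation}
see \cite[Chapter 6]{LL}.

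\begin{lemma}\label{lemma_interp}
There is a compactly supported Lipschitz function $\eta\geq0$, with $\int\eta=1$ and $\sum_{y\in\Lambda}\eta(x-y)\equiv1$, for which the interpolation
$$\tilde u(x)=\sum_{y\in\Lambda}\eta(x-y)u(y)$$
satisfies $\int|\nabla\tilde u|^2\leq D(u)$ whenever $u:\Lambda\to\R$ has a finite limit at infinity.
\end{lemma}

\begin{proof}
By subtracting the limit, truncating, and using Fatou's lemma, we may assume $u$ is finitely supported. The tent function $\eta_0=\one_Q*\one_Q$ has all the required properties except possibly the last. The Dirichlet integral of its interpolation is the quadratic form on $\ell^2(\Lambda)$ with symbol
$$\psi_0(k)=\sum_{\ell\in\Lambda^*}|k+\ell|^2\,\hat\eta_0(k+\ell)^2,\qquad\Lambda^*=\{\ell:\ell\cdot\Lambda\subset2\pi\Z\}.$$
In coordinates dual to the edges of $Q$, we have $\hat\eta_0(k)=\prod_i\big(\sin(k_i/2)/(k_i/2)\big)^2$. Hence the terms with $\ell\neq0$ sum to $O(|k|^4)$ as $k\to0$, and $\psi_0=|k|^2+O(|k|^4)$. The same expansion holds for $\psi$, by \eqref{eqn_norm}. Both symbols are continuous and $\Lambda^*$-periodic, and $\psi>0$ off $\Lambda^*$ because the support of $c$ generates $\Lambda$. Therefore $\psi_0\leq\psi(1+C\psi)$.

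With $\epsilon=(2\sum c)^{-1}$, the operator $I-\epsilon\Lap$ is convolution with a finitely supported probability measure, and its symbol satisfies
$$(1-\epsilon\psi)^{2j}\leq(1+2j\epsilon\psi)^{-1}.$$
Fix $j$ with $2j\epsilon\geq C$, and let $\tilde u$ be the $\eta_0$-interpolation of $(I-\epsilon\Lap)^ju$.
\end{proof}

Fix $\rho$ so that $B_\rho(0)$ contains $Q$ and the support of $\eta$, and let $\osc_xu$ be the oscillation of $u$ on $\Lambda\cap B_\rho(x)$. Two points of this set are joined by a bounded number of steps of the walk, so
\begin{equation}\label{eqn_osc}
\int(\osc_xu)^2\,dx\leq CD(u).
\end{equation}
A variance is at most the squared oscillation. Thus, for finitely supported $u$,
\begin{equation}\label{eqn_moments}
\int\tilde u=\sum u,\qquad\sum u^2-CD(u)\leq\int\tilde u^2\leq\sum u^2.
\end{equation}

We now turn to functions of the single variable $s=x\cdot\nu$, where $\nu\in\Sp$. For $g:\R\to\R$, define
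$$e_\nu[g](s)=\frac12\sum_zc(z)\Big(g\big(s+\tfrac12z\cdot\nu\big)-g\big(s-\tfrac12z\cdot\nu\big)\Big)^2,\qquad\E_\nu(g)=\int_\R e_\nu[g]\,ds.$$
Let $b_\nu=\max\{z\cdot\nu:c(z)>0\}$. The following lemma is proved in the appendix.

\begin{lemma}\label{lemma_WH}
For each $\nu\in\Sp$ there is a bounded probability density $q=q_\nu$, supported in $[0,b_\nu]$, with the following properties.
\begin{enumerate}[(a)]
\item If $g$ has bounded variation on $\R$, then $\E_\nu(g)=\int\big((q*g)'\big)^2\,ds$.
\item The functions $q*\zeta'$, with $\zeta\in C_c^\infty(0,\infty)$, are dense in $L^2(0,\infty)$.
\item The mean $\kappa(\nu)=\int sq(s)\,ds$ is given by
\begin{equation}\label{eqn_kappa}
\kappa(\nu)=\frac1\pi\int_0^\infty\log\left(\frac{t^2}{\psi(t\nu)}\right)\frac{dt}{t^2}.
\end{equation}
\end{enumerate}
In particular, $m$ is the average of $\kappa$ over $\Sp$, and $0<m<\infty$.
\end{lemma}

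The next two propositions say that the lattice saves exactly $\kappa(\nu)$ in energy per unit area of a flat boundary with normal $\nu$. For $L\geq1$, define $W:[0,L]\to[0,1]$ by
\begin{equation}\label{eqn_W}
W(0)=0,\qquad W(a)=1-\frac{a^2}{L^2}\quad(0<a\leq L).
\end{equation}

\begin{prop}\label{prop_1d}
Let $g:\R\to[0,L]$ be nondecreasing, with $g=0$ on $(-\infty,0]$ and $g(s)\to L$ as $s\to\infty$. Then
$$\E_\nu(g)+\int W(g)\,ds\geq\frac{\pi L}{2}-\kappa(\nu)-\frac CL.$$
\end{prop}

\begin{proof}
We may assume $\E_\nu(g)\leq\pi L/2$. The function $G=q*g$ is Lipschitz and increases from $0$ to $L$. Since $q$ is supported on the positive half-line, $G\leq g$. In particular, $g>0$ wherever $G>0$, so
$$W(g)\geq W(G)-\frac{g^2-G^2}{L^2}$$
everywhere. By Lemma \ref{lemma_WH}(a),
$$\E_\nu(g)+\int W(G)=\int\big((G')^2+W(G)\big)\geq2\int_0^L\sqrt{W(a)}\,da=\frac{\pi L}2.$$
It remains to estimate $\int(g^2-G^2)$. The function $g^2$ increases from $0$ to $L^2$, so $\int(g^2-q*g^2)=\kappa(\nu)L^2$. The difference $q*g^2-G^2$ at $s$ is a variance, bounded by $(g(s)-g(s-b_\nu))^2$. Its integral is therefore at most $C\E_\nu(g)\leq CL$.
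\end{proof}

For $\zeta\in C_c^\infty(0,\infty)$, define the renormalized energy
$$J_\nu(\zeta)=\int_\R\big(e_\nu[s_++\zeta]-\one_{\{s>0\}}\big)\,ds.$$
By \eqref{eqn_norm}, the integrand has compact support. Note that $J_\nu(\zeta)$ is convex in $\zeta$, and continuous and even in $\nu$.

\begin{prop}\label{prop_recovery}
For every $\nu$, we have $\inf_\zeta J_\nu(\zeta)=-\kappa(\nu)$. Moreover, for every $\epsilon>0$ there exists $\zeta\in C_c^\infty(\Sp\times(0,\infty))$ such that
\begin{equation}\label{eqn_zeta}
\int_\Sp J_\nu\big(\zeta(\nu,\cdot)\big)\,d\sigma(\nu)\leq-d\omega\,(m-\epsilon).
\end{equation}
\end{prop}

\begin{proof}
For $\ell$ large, let $g=(s_+\wedge\ell)+\zeta$ and $G=q*g$, and let $F$ be the distribution function of $q$. The corner of $g$ at $\ell$ is a reflection of the corner of $s_+$ at $0$, so
$$\E_\nu(g)=\ell+J_\nu(\zeta)+J_\nu(0).$$
On the other hand, $\int G'=\ell$, $G(\ell)=\ell-\kappa(\nu)$, and $G'(s)=1-F(s-\ell)$ for $s>\ell$. Hence
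$$\int(G')^2=\ell-\int G'(1-G')=\ell-\kappa(\nu)+\int_0^\ell(1-G')^2-\int F(1-F).$$
These two quantities are equal. For $\zeta=0$, using $\int_0^\infty(1-F)=\kappa(\nu)$, this gives $J_\nu(0)=-\int F(1-F)$. For general $\zeta$ it then gives
$$J_\nu(\zeta)=-\kappa(\nu)+\int_0^\infty(1-F-q*\zeta')^2\,ds.$$
The first claim follows from Lemma \ref{lemma_WH}(b).

Choose a sequence $\zeta_j$ that is dense in $C_c^\infty(0,\infty)$ in the $H^1$ norm. By the last formula, the continuous functions $\nu\mapsto\min_{j\leq n}J_\nu(\zeta_j)$ decrease to $-\kappa$ as $n\to\infty$. Fix $n$ so that the average of this minimum is at most $-m+\epsilon/2$. The open sets on which $J_\nu(\zeta_j)$ exceeds the minimum by less than $\epsilon/2$, for $j\leq n$, cover $\Sp$. If $\{\chi_j\}$ is a subordinate smooth partition of unity, then $\zeta(\nu,s)=\sum\chi_j(\nu)\zeta_j(s)$ satisfies \eqref{eqn_zeta} by convexity.
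\end{proof}

\section{Lower bound on the deficits of balls}
\label{sec_lb}
We treat the two problems together, using the following model functions.
\begin{itemize}
\item In the \emph{capacity case}, $\Omega=\{|x|>1\}$ and $U=\frac1{d-2}(1-|x|^{2-d})_+$.
\item In the \emph{eigenvalue case}, $\Omega=\{|x|<1\}$ and $U$ is the positive principal eigenfunction of $\Omega$ with $|\nabla U|=1$ on $\Sp$, extended by zero.
\end{itemize}
Let $U_R(x)=R\,U(x/R)$. In both cases, $U_R$ leaves its zero set with slope one. In the capacity case, $U_R$ tends to $M=R/(d-2)$ at infinity, and
\begin{equation}\label{eqn_model_cap}
\int|\nabla U_R|^2=M^2(d-2)d\omega R^{d-2}=\frac{PR}{d-2}.
\end{equation}
In the eigenvalue case, put $\lambda_R=\lambda_BR^{-2}$. The divergence theorem and Rellich's identity give
\begin{equation}\label{eqn_model_eig}
\lambda_R\int U_R=P,\qquad\int|\nabla U_R|^2=\lambda_R\int U_R^2=\frac{PR}2.
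\end{equation}

Write $A_{R,y}=\Lambda\cap B_R(y)$, and let $\gamma_R(y)$ denote $R-r_C(A_{R,y})$ or $r_\lambda(A_{R,y})-R$, according to the case. This is a $\Lambda$-periodic function of $y$.

\begin{prop}\label{prop_lb}
There are probability densities $w_R$ on $Q$, converging uniformly to $1$, such that
$$\liminf_{R\to\infty}\int_Q\gamma_R\,w_R\,dy\geq m.$$
\end{prop}

\begin{proof}
Fix $\epsilon>0$ and $\zeta$ as in \eqref{eqn_zeta}. By a diagonal argument, it suffices to prove the statement with $m-\epsilon$ in place of $m$. Let $s(x)=\pm(|x|-R)$, with the sign chosen so that $s>0$ on $R\Omega$, and define
$$u(x)=U_R(x)+\zeta\big(x/|x|,s(x)\big).$$
Let $u_y$ be the restriction of $u(\cdot-y)$ to $\Lambda$. Averaging over $y$ turns the lattice sum into an integral:
$$\int_QD(u_y)\,dy=\int_{\R^d}e(x)\,dx,\qquad e(x)=\frac12\sum_zc(z)\big(u(x+\tfrac z2)-u(x-\tfrac z2)\big)^2.$$

Fix $s_0$ large compared with the supports of $\zeta$ and $c$. Where $s\leq-s_0$, both $e$ and $\nabla U_R$ vanish. Where $s\geq s_0$, Taylor's theorem for centered differences and \eqref{eqn_norm} give
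$$e=|\nabla U_R|^2+O\big(R^{-2}(1+|x|/R)^{-2d}\big).$$
Where $|s|\leq s_0$, with $\nu=x/|x|$, we have
$$e=e_\nu\big[s_++\zeta(\nu,\cdot)\big](s)+O(R^{-1}),\qquad|\nabla U_R|^2=\one_{\{s>0\}}+O(R^{-1}).$$
Integrating in polar coordinates and using \eqref{eqn_zeta},
\begin{equation}\label{eqn_avg}
\int_QD(u_y)\,dy\leq\int|\nabla U_R|^2-(m-\epsilon)P+O(R^{d-2}).
\end{equation}

In the capacity case, $1-u_y/M$ is admissible for $\capac(A_{R,y})$. By \eqref{eqn_model_cap} and \eqref{eqn_avg},
$$\int_Q\left(\frac{r_C(A_{R,y})}R\right)^{d-2}dy\leq1-\frac{(d-2)(m-\epsilon)}R+O(R^{-2}).$$
Jensen's inequality gives the claim, with $w_R=1$.

In the eigenvalue case, $u_y$ vanishes off $A_{R,y}$. Let $w_R(y)=\sum u_y^2\big/\int u^2$. This is a probability density, and it tends uniformly to $1$ by convergence of Riemann sums. Since $\int u^2=\int U_R^2+O(R^{d-1})$, \eqref{eqn_model_eig} and \eqref{eqn_avg} yield
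$$\int_Q\lambda(A_{R,y})\,w_R\,dy\leq\lambda_R\left(1-\frac{2(m-\epsilon)}R+O(R^{-2})\right).$$
The claim follows from the convexity of $\lambda\mapsto\lambda^{-1/2}$.
\end{proof}

\section{The energy of the boundary layer}
\label{sec_layer}
Let $\Omega$ be either of the two model domains. In this section, $R\to\infty$ along a sequence, and $u=u_R:\Lambda\to[0,\infty)$. We assume that $u$ tends to $M=R/(d-2)$ at infinity in the capacity case, and is finitely supported in the eigenvalue case. We also assume:
\begin{align}
\#\big(\{u>t\}\,\triangle\,(\Lambda\cap R\Omega)\big)&=o(R^d)&&\text{for each fixed }t\geq0,\label{hyp_round}\\
D(u\wedge t)&\leq C_0\,tP&&\text{for all }t>0.\label{hyp_flux}
\end{align}
Constants $C$ may now depend on $C_0$.

Fix $L\geq1$ and set $T=\pi L/2$. Constants $C$ never depend on $L$, but the symbols $o(\cdot)$ and $O(\cdot)$ refer to $R\to\infty$ with $L$ fixed. Consider the plane curve
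$$\big(\alpha(t),\beta(t)\big)=\begin{cases}\big(L\sin\frac tL,\ L-L\cos\frac tL\big),&0\leq t\leq T,\\ (L,\ t-T+L),&t\geq T,\end{cases}$$
and put $f=\alpha(u)$ and $v=\beta(u)$. The curve has unit speed, so
\begin{equation}\label{eqn_split}
D(u)\geq D(f)+D(v).
\end{equation}
With $W$ as in \eqref{eqn_W} and $\Theta(b)=1-(1-b/L)_+^2$, we also have
\begin{equation}\label{eqn_split2}
\one_{\{u>0\}}=W(f)+\Theta(v).
\end{equation}
The effect of the lattice is carried by $f$.

\begin{lemma}\label{lemma_layer}
We have
$$\liminf_{R\to\infty}\frac1P\Big(D(f)+\sum W(f)\Big)\geq T-m-\frac CL.$$
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit, which we may assume finite. Since $W$ is positive and continuous on $(0,L)$, the measures
$$\mu_R=R^{1-d}\sum_{x:\ 0<f(x)<L}\delta_{(x/R,\,f(x))}$$
are locally bounded on $\R^d\times(0,L)$. Along a further subsequence they converge vaguely to a measure $\mu$, and $W\mu$ is finite.

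Disintegrate $W\mu$ over its marginal on $\R^d$, keep the part of the marginal that is absolutely continuous with respect to $\sigma$, and divide by $W$. This gives a measurable family of measures $\mu_\nu$ on $(0,L)$, $\nu\in\Sp$, with two properties. First, for $0<a<b<L$, the absolutely continuous part of $\mu(\,\cdot\times(a,b])$ with respect to $\sigma$ has density $\mu_\nu((a,b])$. Second,
\begin{equation}\label{eqn_W_limit}
\liminf_{R\to\infty}R^{1-d}\sum W(f)\geq\int_\Sp\int W\,d\mu_\nu\,d\sigma.
\end{equation}

Next we bound the energy in terms of the same measures. Let
$$n_z(a,b)=\#\{x:f(x)\leq a,\ f(x+z)>b\}.$$
Since $c$ is even,
\begin{equation}\label{eqn_cake}
D(f)=\sum_{x,z}c(z)\big(f(x+z)-f(x)\big)_+^2=2\sum_zc(z)\iint_{0<a<b<L}n_z(a,b)\,da\,db.
\end{equation}
For any $\chi\in C_c^1(\R^d)$ with $0\leq\chi\leq1$,
\begin{align*}
n_z(a,b)&\geq\sum_x\chi\big(\tfrac xR\big)\big(\one_{\{f(x+z)>b\}}-\one_{\{f(x)>a\}}\big)\\
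&=\sum_{f(x)>b}\Big(\chi\big(\tfrac{x-z}R\big)-\chi\big(\tfrac xR\big)\Big)-\sum_{a<f(x)\leq b}\chi\big(\tfrac xR\big).
\end{align*}
Multiply by $R^{1-d}$. By \eqref{hyp_round}, the first sum then converges to
$$-\int_\Omega z\cdot\nabla\chi=\int_\Sp\chi\;z\cdot\mathbf n\,d\sigma,$$
where $\mathbf n=\pm\nu$ is the unit normal pointing into $\Omega$. For $a,b$ outside a countable set, the second sum converges to the integral of $\chi$ against $\mu(\,\cdot\times(a,b])$. The supremum over $\chi$ of the difference is the mass of the positive part of the signed measure $(z\cdot\mathbf n)\,\sigma-\mu(\,\cdot\times(a,b])$. Thus
$$\liminf_{R\to\infty}R^{1-d}n_z(a,b)\geq\int_\Sp\big(z\cdot\mathbf n-\mu_\nu((a,b])\big)_+\,d\sigma.$$
By \eqref{eqn_cake}, Fatou's lemma, and the evenness of $c$,
\begin{equation}\label{eqn_D_limit}
\liminf_{R\to\infty}R^{1-d}D(f)\geq\int_\Sp2\sum_zc(z)\iint_{a<b}\big(z\cdot\nu-\mu_\nu((a,b])\big)_+\,da\,db\,d\sigma.
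\end{equation}

We recognize the right-hand sides as one-dimensional energies. For almost every $\nu$ we have $\int W\,d\mu_\nu<\infty$, so $\mu_\nu((0,a])<\infty$ for all $a<L$. Define
$$g_\nu(s)=\big|\{a\in(0,L):\mu_\nu((0,a])<s\}\big|.$$
This function is admissible in Proposition \ref{prop_1d}, and $g_\nu(s)>a$ if and only if $s>\mu_\nu((0,a])$. It follows that $\int W(g_\nu)\,ds=\int W\,d\mu_\nu$, and that
$$\big|\{s:g_\nu(s)\leq a,\ g_\nu(s+t)>b\}\big|=\big(t-\mu_\nu((a,b])\big)_+.$$
By the same layer cake formula as in \eqref{eqn_cake}, the integrand in \eqref{eqn_D_limit} equals $\E_\nu(g_\nu)$. Add \eqref{eqn_W_limit} and \eqref{eqn_D_limit}, apply Proposition \ref{prop_1d}, and average over $\Sp$.
\end{proof}

The function $v$ will be handled in the continuum. Define the signed volume of the boundary layer by
$$\delta=\int_{\R^d}\big(\one_{\{u([x])>0\}}-\one_{\{\tilde v(x)\geq L\}}\big)\,dx.$$
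For $R$ large, the integrand has compact support.

\begin{prop}\label{prop_layer}
Under the above assumptions, $\delta\geq-CP$ and
$$D(u)+\delta\geq\int_{\{\tilde v>L\}}|\nabla\tilde v|^2+\Big(2T-m-\frac CL-o(1)\Big)P.$$
\end{prop}

\begin{proof}
Since $\Theta(v)$ is constant outside a finite set, \eqref{eqn_split2} gives
\begin{equation}\label{eqn_delta}
\delta=\sum W(f)+\int_{\{\tilde v<L\}}\Theta(\tilde v)-\int\big(\Theta(\tilde v)-\widetilde{\Theta(v)}\big).
\end{equation}
The last integrand vanishes at $x$ if $v\geq L$ throughout $\Lambda\cap B_\rho(x)$. Otherwise, since $0\leq\Theta\leq1$ and $|\Theta''|\leq2/L^2$, it is at most
$$L^{-2}\big(L\wedge\osc_xv\big)^2\leq L^{-2}\big(\osc_x(v\wedge2L)\big)^2.$$
Now $v\wedge2L$ is a $1$-Lipschitz function of $u\wedge3L$. By \eqref{eqn_osc} and \eqref{hyp_flux}, the last integral in \eqref{eqn_delta} is at most $CP/L$. In particular, $\delta\geq-CP$.

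Let $\Xi(b)=\int_0^b\sqrt\Theta$, so that $\Xi(L)=\pi L/4=T/2$. By \eqref{hyp_round}, the functions $x\mapsto\tilde v(Rx)\wedge L$ converge to $L\one_\Omega$ in $L^1_{\text{loc}}$. Lower semicontinuity of the total variation then yields
$$\int_{\{\tilde v<L\}}\big(|\nabla\tilde v|^2+\Theta(\tilde v)\big)\geq2\int\big|\nabla\,\Xi(\tilde v\wedge L)\big|\geq(T-o(1))P.$$
By \eqref{eqn_split} and Lemma \ref{lemma_interp}, $D(u)\geq D(f)+\int|\nabla\tilde v|^2$. Add \eqref{eqn_delta} to this inequality, and use the last display together with Lemma \ref{lemma_layer}.
\end{proof}

\section{Upper bound on the deficits of arbitrary sets}
\label{sec_ub}
In this section we prove the following estimate and deduce the main theorems.

\begin{prop}\label{prop_ub}
Along any sequence of finite sets $A\subset\Lambda$ with $\#A\to\infty$,
$$\limsup\big[r_\lambda(A)-r_V(A)\big]\leq m$$
and, if $d\geq3$,
$$\limsup\big[r_V(A)-r_C(A)\big]\leq m.$$
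\end{prop}

Put $N=\#A$ and $R=r_V(A)$, so that $PR=dN$. Since $m>0$, we may assume that the deficit under consideration is nonnegative along the sequence. We attach a function $u$ to $A$ as follows.

In the capacity case, let $u=M(1-h)$, with $h$ as in \eqref{eqn_potential}. Then $u=0$ on $A$, and
\begin{equation}\label{eqn_u_cap}
D(u)=\frac{PR}{d-2}\left(\frac{r_C(A)}R\right)^{d-2}\leq\frac{PR}{d-2}.
\end{equation}
In the eigenvalue case, let $u\geq0$ be a principal eigenfunction of $A$, normalized by $\sum u^2=\int U_R^2$. Then $u=0$ off $A$, and
\begin{equation}\label{eqn_u_eig}
D(u)=\frac{PR}2\left(\frac R{r_\lambda(A)}\right)^2\leq\frac{PR}2.
\end{equation}

\begin{lemma}\label{lemma_round}
After translating the sets $A$ by lattice vectors, the functions $u$ satisfy \eqref{hyp_round} and \eqref{hyp_flux}, with $C_0$ depending only on $d$. In the eigenvalue case, moreover,
\begin{equation}\label{eqn_L1}
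\lambda_R\sum u=(1+o(1))P.
\end{equation}
\end{lemma}

\begin{proof}
Comparing increments term by term gives $D(u\wedge t)\leq D(u\wedge t,u)$. In the capacity case, for $t<M$, the right-hand side equals
$$M\sum(t-u)_+\Lap h=tM\capac(A)\leq tP.$$
For $t\geq M$, \eqref{hyp_flux} follows from \eqref{eqn_u_cap}. In the eigenvalue case, the right-hand side is at most $t\lambda(A)\sum u$, and $\sum u\leq(N\sum u^2)^{1/2}\leq CR^{d+1}$. This proves \eqref{hyp_flux}.

For \eqref{hyp_round} we use the stability of the continuum inequalities, as is done for exhaustions in \cite{J}. Let $\tau=\sqrt R$. By \eqref{eqn_osc}, the set where $\osc_xu>\tau$ has measure $O(R^{d-1})$. Outside it, $|\tilde u(x)-u([x])|\leq\tau$.

In the capacity case, let $K=\{\tilde u<3\tau\}$. Up to a set of measure $o(N)$,
$$A+Q\ \subset\ \{u\leq\tau\}+Q\ \subset\ K.$$
In particular, $|K|\geq(1-o(1))N$. The function $1\wedge\frac{M-\tilde u}{M-3\tau}$ equals $1$ on $K$. By Lemma \ref{lemma_interp} and \eqref{eqn_u_cap}, its energy is at most $(1+o(1))(d-2)d\omega R^{d-2}$. Parts (a) and (c) of Theorem \ref{thm_classical} show that $|K|=(1+o(1))N$, and that $K$ differs from a ball of radius $R$ by a set of measure $o(N)$. The same is then true of the other two sets in the chain. After a translation, this gives \eqref{hyp_round}.

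In the eigenvalue case, let $K=\{\tilde u>2\tau\}$. Up to a set of measure $o(N)$,
$$K\ \subset\ \{u>\tau\}+Q\ \subset\ A+Q.$$
By \eqref{eqn_moments},
$$\int(\tilde u-2\tau)_+^2\geq\int\tilde u^2-4\tau\int\tilde u\geq(1-o(1))\sum u^2.$$
So $(\tilde u-2\tau)_+$ has Rayleigh quotient at most $(1+o(1))\lambda_R$. Parts (b) and (c) of Theorem \ref{thm_classical} give \eqref{hyp_round} as before.

Finally, in this case the functions $x\mapsto\tilde u(Rx)/R$ are bounded in $H^1(\R^d)$, hence in $L^p$ for some $p>2$. Their supports have bounded measure, and they tend to zero in measure outside $\Omega$. By Rellich's compactness theorem, they are precompact in $L^1(\R^d)\cap L^2(\R^d)$. Any limit is a nonnegative element of $H_0^1(\Omega)$ with the same $L^2$ norm as $U$ and no more energy, so it equals $U$. Now \eqref{eqn_L1} follows from \eqref{eqn_moments} and \eqref{eqn_model_eig}.
\end{proof}

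\begin{proof}[Proof of Proposition \ref{prop_ub}]
Fix $L\geq1$, and let $T$, $v$, and $\delta$ be as in section \ref{sec_layer}.

\medskip
\emph{Capacity case.} Here
$$|\{\tilde v<L\}|=\#\{u=0\}+\delta\geq N+\delta,$$
and $\tilde v$ tends to $M-T+L$ at infinity. Apply Theorem \ref{thm_classical}(a) to the function $1\wedge\frac{M-T+L-\tilde v}{M-T}$ to obtain
\begin{equation}\label{eqn_far_cap}
\int_{\{\tilde v>L\}}|\nabla\tilde v|^2\geq\Big(1-\frac TM\Big)^2\Big(1+\frac\delta N\Big)^{\frac{d-2}d}\frac{PR}{d-2}.
\end{equation}
The left-hand side is at most $D(v)\leq D(u)\leq PR/(d-2)$, which forces $\delta\leq O(P)$. We also know that $\delta\geq-CP$. Since $PR=dN$, the right-hand side of \eqref{eqn_far_cap} therefore equals
$$\frac{PR}{d-2}-2TP+\delta+o(P).$$
On substituting this into Proposition \ref{prop_layer}, the terms $\delta$ and $2TP$ both cancel, leaving
$$D(u)\geq\frac{PR}{d-2}-\Big(m+\frac CL+o(1)\Big)P.$$
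By \eqref{eqn_u_cap}, this says that $r_C(A)\geq R-m-C/L-o(1)$.

\medskip
\emph{Eigenvalue case.} Here
$$|\{\tilde v>L\}|\leq\#\{u>0\}-\delta\leq N-\delta.$$
We use the inequality $(a-b)_+^2\geq a^2-2ab$, valid for $a,b\geq0$. Since $(u-T+L)_+\leq v\leq u$, it gives, together with \eqref{eqn_moments},
\begin{align*}
\int(\tilde v-L)_+^2&\geq\sum v^2-2L\sum v-CD(v)\\
&\geq\sum u^2-2T\sum u-CD(u).
\end{align*}
By \eqref{eqn_model_eig} and \eqref{eqn_L1}, $\lambda_R$ times the last line is $PR/2-2TP+o(P)$. Theorem \ref{thm_classical}(b) and the convexity of $t\mapsto(1-t)^{-2/d}$ now yield
$$\int_{\{\tilde v>L\}}|\nabla\tilde v|^2\geq\Big(1+\frac{2\delta}{dN}\Big)\Big(\frac{PR}2-2TP+o(P)\Big).$$
The left-hand side is at most $PR/2$, so again $\delta=O(P)$, and the right-hand side equals $PR/2-2TP+\delta+o(P)$. Proposition \ref{prop_layer} gives
$$D(u)\geq\frac{PR}2-\Big(m+\frac CL+o(1)\Big)P.$$
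By \eqref{eqn_u_eig}, this says that $r_\lambda(A)\leq R+m+C/L+o(1)$.

\medskip
In both cases $C$ is independent of $L$, and we conclude by letting $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_balls}]
By \eqref{eqn_count}, $r_V(A_{R,y})=R+o(1)$ uniformly in $y$. Proposition \ref{prop_ub} therefore gives $\sup_y\gamma_R(y)\leq m+o(1)$. Together with Proposition \ref{prop_lb}, this implies that $\gamma_R\to m$ in measure on $Q$.

Fix $\epsilon>0$. By periodicity, for all large $R$, every $y\in\R^d$ lies within $\epsilon$ of points $y_+$ and $y_-$ with $\gamma_{R\pm\epsilon}(y_\pm)\geq m-\epsilon$. Then
$$A_{R-\epsilon,\,y_-}\subset A_{R,y}\subset A_{R+\epsilon,\,y_+}.$$
Both $r_C$ and $r_\lambda$ are nondecreasing under inclusion. Using the right-hand inclusion for $r_C$ and the left-hand one for $r_\lambda$, we get $\gamma_R(y)\geq m-2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_cap} and \ref{thm_eig}]
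The upper bounds are Proposition \ref{prop_ub}. For the lower bounds, let $R=(N/\omega)^{1/d}$ and $\epsilon>0$. By \eqref{eqn_count}, for large $N$ there is a set $A$ with exactly $N$ points such that
$$A_{R-\epsilon,\,0}\subset A\subset A_{R+\epsilon,\,0}.$$
By Theorem \ref{thm_balls} and monotonicity, its deficits are at least $m-\epsilon-o(1)$.
\end{proof}

\section{Some conjectures}
\label{sec_conj}
The proof above passes to limits of measures, and gives no rate of convergence. We expect that the error is a negative power of $N$.

\begin{conj}
There exists $\theta=\theta(d)>0$ such that the suprema in Theorems \ref{thm_cap} and \ref{thm_eig} equal $m+O(N^{-\theta})$.
\end{conj}

We have also used the finite range of the walk in several places. However, the integral \eqref{eqn_mass} converges at the origin as soon as $\sum c(z)|z|^3<\infty$, which suggests the natural scope of the results.

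\begin{conj}
Theorems \ref{thm_cap}, \ref{thm_eig}, and \ref{thm_balls} remain true if the finite support of $c$ is replaced by the condition $\sum c(z)|z|^3<\infty$.
\end{conj}

\section{Appendix: facts regarding ladder heights}
Here we prove Lemma \ref{lemma_WH}. Fix $\nu$, and consider the random walk on $\R$, started at $0$, whose steps are $z\cdot\nu$ with probabilities proportional to $c(z)$. It is symmetric and nondegenerate, so it enters $(0,\infty)$ almost surely. Let $H\in(0,b_\nu]$ be its position when it first does so.

For a symmetric walk with step characteristic function $\phi$, the Wiener--Hopf factorization \cite[Chapters XII and XVIII]{Fe} states that $1-\phi(t)$ is a positive constant multiple of $|1-\Ex e^{itH}|^2$. In our case, $1-\phi(t)$ is a constant multiple of $\psi(t\nu)$. Comparing the two sides as $t\to0$, using \eqref{eqn_norm}, we find
$$\psi(t\nu)=\frac{|1-\Ex e^{itH}|^2}{(\Ex H)^2}.$$
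Define $q(s)=\mathbb P(H>s)/\Ex H$ for $s>0$, and $q(s)=0$ otherwise. This is a bounded probability density supported in $[0,b_\nu]$. Its Laplace transform satisfies
\begin{equation}\label{eqn_factor}
\Phi(w):=\int e^{-ws}q(s)\,ds=\frac{1-\Ex e^{-wH}}{w\,\Ex H},\qquad|\Phi(it)|^2=\frac{\psi(t\nu)}{t^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemma_WH}]
(a) The derivative $g'$ is a finite measure, and each increment of $g$ is the convolution of $g'$ with the indicator function of an interval, up to sign. By Plancherel's theorem and \eqref{eqn_factor},
$$\E_\nu(g)=\frac1{2\pi}\int\big|\widehat{g'}(t)\big|^2\,\frac{\psi(t\nu)}{t^2}\,dt=\int(q*g')^2\,ds.$$

(b) We have $(q*\zeta')(s)=\big(\zeta(s)-\Ex\zeta(s-H)\big)/\Ex H$. Suppose $\varphi\in L^2(0,\infty)$ is orthogonal to all of these functions. Then $\varphi(s)=\Ex\varphi(s+H)$ for almost every $s>0$. Iterating, $\varphi(s)=\Ex\varphi(s+S_n)$, where $S_n$ is a sum of $n$ independent copies of $H$. Since $S_n\to\infty$ almost surely, Minkowski's inequality gives
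$$\|\varphi\|_{L^2(0,\infty)}\leq\Ex\,\|\varphi\|_{L^2(S_n,\infty)}\to0.$$

(c) On the half-plane $\operatorname{Re}w>0$, the holomorphic functions $w$ and $1-\Ex e^{-wH}$ have positive real part. Such functions are outer \cite[Chapter II]{Ga}, so $\log|\Phi|$ is the Poisson integral of its boundary values. For real $w>0$, \eqref{eqn_factor} therefore gives
$$-\frac{\log\Phi(w)}w=\frac1\pi\int_0^\infty\log\left(\frac{t^2}{\psi(t\nu)}\right)\frac{dt}{w^2+t^2}.$$
As $w\to0$, the left-hand side tends to the mean of $q$. The integrand on the right is nonnegative, since $|\Phi(it)|\leq1$, so \eqref{eqn_kappa} follows by monotone convergence.

Finally, writing \eqref{eqn_mass} in polar coordinates shows that $m$ is the average of $\kappa$ over $\Sp$, and $0<\kappa(\nu)\leq b_\nu\leq C$.
\end{proof}

\end{document}
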